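\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Frozen condensates for fast diffusion on sphere]{Long-time dynamics and frozen condensates for an aggregation model with fast diffusion on sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbs}{\mathbb S}
\newcommand{\calB}{\mathcal B}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calU}{\mathcal U}
\def\d{\mathrm{d}}
\newcommand{\dS}{\mathrm{d}S}
\newcommand{\ddt}{\frac{\d}{\d t}}
\newcommand{\rhou}{\rho_{\mathrm{uni}}}
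\newcommand{\trho}{\tilde\rho}

\begin{document}

\begin{abstract}
We study the gradient flow of a free energy on $\bbs^d$ that couples a fast diffusion entropy of exponent $0<m<1$ to the dipolar interaction. Its ground states are known, and can carry a Dirac mass when $m<1-2/d$. Apart from one borderline exponent, we prove that every smooth positive solution converges to a single equilibrium, without symmetry or smallness assumptions. If the limit has a Dirac mass, the solution splits in $L^1$ into the equilibrium density and a self-similar bubble. We determine the exact rate at which the bubble collapses, and show that its profile is not universal. At every interaction strength there is a continuum of stable condensed states that are not critical points of the energy. A condensed ground state still attracts an open set of data. For $m<1-2/(d-2)$ it does so at an algebraic rate, which we find sharply.
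\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}
The subject of this paper is the long-time behaviour of the equation
\begin{equation}
\label{eqn:model}
\partial_t\rho=\Delta\rho^m-\nabla\cdot(\rho\, b),\qquad b(t,x)=\kappa\nabla\bigl(c(t)\cdot x\bigr),\qquad c(t)=\int_{\bbs^d}x\,\rho(t,x)\,\dS(x),
\end{equation}
for probability densities on the unit sphere $\bbs^d\subset\bbr^{d+1}$, with $0<m<1$ and $\kappa>0$. It is the Wasserstein gradient flow of the free energy
\begin{equation}
\label{eqn:energy}
E[\mu]=\frac{1}{m-1}\int_{\bbs^d}\rho^m\,\dS-\frac\kappa2|c_\mu|^2+\frac\kappa2,\qquad c_\mu=\int_{\bbs^d}x\,\d\mu(x),
\end{equation}
where $\rho$ is the density of the absolutely continuous part of the probability measure $\mu$.

With linear diffusion, \eqref{eqn:model} is the Doi--Onsager equation with dipolar potential. Frouvelle and Liu \cite{FL12} proved that its solutions converge, found the rates, and showed that a ground state is selected whenever $c(0)\neq0$; see also \cite{DFL15}, and \cite{FL18} for the equation without diffusion. For nonlinear diffusion, the existing work concerns the energy. The range $m>1$ is treated in \cite{FPV,FP26}. For $0<m<1$, Fetecau and Park \cite{FP} found all the ground states, and showed that they contain a Dirac mass if $m<1-\frac2d$ and $\kappa$ is large. This leaves open whether the flow reaches these states, and how a Dirac mass forms.

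Related questions have been raised in Euclidean space. Fast diffusion does not spread a Dirac mass when $m<1-\frac2d$ \cite{BF83}. Ground states with a Dirac mass were found in \cite{CDFL22}, where they are expected to be attractors of the dynamics. Concentration in infinite time was proved in \cite{CGV22} for a given radial potential and data lying above a singular steady state. In \cite{CFG} it was proved for radial solutions of certain nonlocal equations, along sequences of times. To our knowledge, neither the rate nor the shape of the concentration has been identified.

We answer these questions for \eqref{eqn:model}, for all $d$, $\kappa$ and $m$, with the exception of $m=1-\frac2{d-1}$. Theorem \ref{thm:main} shows that every solution converges to one equilibrium $\alpha\delta_{x_0}+\rho_\infty\dS$. If $\alpha>0$, then in local coordinates centred at a point $z(t)\to x_0$,
\begin{equation}
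\label{eqn:intro}
\rho(t,x)=\rho_\infty(x)+\frac1{R(t)^d}F\Bigl(\frac{x-z(t)}{R(t)}\Bigr)+o_{L^1}(1),\qquad R(t)=\exp\Bigl(-\kappa\int_0^t|c|\Bigr),
\end{equation}
where $\int F=\alpha$, and $\|\rho(t)\|_\infty$ is comparable to $R(t)^{-d}$. Diffusion switches off inside the bubble, so $F$ solves no limiting equation and can be close to any prescribed shape.

For the same reason, a condensate that is too heavy cannot lose its excess mass. For every $\kappa>0$ and every $\alpha<1$ above the atom of the critical points in \cite{FP}, Theorem \ref{thm:stable} gives a stable set of equilibria with atom $\alpha$. This includes the values of $\kappa$ at which the uniform distribution is the only critical point. It contrasts with the isotropic Bose--Einstein Fokker--Planck equation, whose condensates can dissolve \cite{Hopf}. On the other hand, Theorem \ref{thm:ground} shows that a condensed ground state is reached from an open set of data that are less concentrated than it is. For $m<1-\frac2{d-2}$ the centre of mass then relaxes exactly like $t^{-1/(\beta-1)}$, where $\beta=\frac d2-\frac1{1-m}$. We do not determine the relaxation rate for larger $m$.

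The main difficulty is that the energy is not constant on the continuum of equilibria, which rules out a {\L}ojasiewicz--Simon inequality \cite{Simon}. The direction of $c(t)$ is not conserved either. We use instead that the drift is conformal, a fact familiar from the Kuramoto model \cite{LMS}, together with an $L^1$ estimate for reflections in a frame that follows the condensate. Several tools are adapted from earlier work. These are the local mass estimate of Herrero and Pierre \cite{HP85}, comparison by symmetrization \cite{Vaz05,KY12}, and a test function modelled on the generalized collision invariant of Degond and Motsch \cite{DM08}. The exponent $1-\frac2{d-2}$ is known from the Hardy--Poincar\'e inequalities of \cite{BBDGV}.

Section \ref{sect:prelim} describes the equilibria and collects the a priori estimates. In Section \ref{sect:centre} we prove that the centre of mass converges. The decomposition \eqref{eqn:intro} is established in Section \ref{sect:main}, and Section \ref{sect:selection} investigates which limits are selected. Three technical proofs are placed in the appendices.

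\section{Equilibria and a priori estimates}
\label{sect:prelim}
Integrals without a domain are over $\bbs^d$, and we identify a density with its measure. We fix a pole $n\in\bbs^d$ and write $x=(x',x_n)$, with $x_n=x\cdot n$ and $x'\in\bbr^d$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

By a \emph{solution} we mean the solution of \eqref{eqn:model} whose datum $\rho_0$ is a smooth positive probability density. As $|c|\le1$ and $\nabla\cdot b=-d\kappa\,c\cdot x$, the maximum principle gives
\begin{equation}
\label{eqn:max}
R(t)^d\min\rho_0\le\rho(t)\le R(t)^{-d}\max\rho_0,
\end{equation}
with $R$ as in \eqref{eqn:intro}. Hence the solution is global and smooth, by standard parabolic theory \cite{LSU}.

\subsection{Equilibria and ground states}
Set
\[
k=\frac1{1-m},\qquad P(p)=\Bigl(\frac{1-m}{m}\,p\Bigr)^{-k},\qquad p=\frac m{1-m}\rho^{m-1},\qquad q=p+\kappa\,c\cdot x .
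\]
Then $\rho=P(p)$, and \eqref{eqn:model} reads $\partial_t\rho+\nabla\cdot(\rho\nabla q)=0$. With $D=\int\rho|\nabla q|^2$ we have
\begin{equation}
\label{eqn:diss}
\ddt E[\rho]=-D,\qquad \Bigl|\ddt\int\phi\rho\Bigr|\le\|\nabla\phi\|_\infty\sqrt D,\qquad|\dot c|\le\sqrt D .
\end{equation}
The energy is bounded, so $\int_0^\infty D\,\d t<\infty$ and $E[\rho(t)]$ decreases to a limit $E_\infty$. Also, $E$ is weakly lower semicontinuous \cite{DT84}.

For $h\ge\kappa|c|$, $h>0$, let $\rho_{h,c}(x)=P(h-\kappa\,c\cdot x)$. An \emph{equilibrium} is a probability measure
\begin{equation}
\label{eqn:equil}
\mu=\alpha\delta_{x_0}+\rho_{h,c},\qquad c=c_\mu=s\,x_0,\qquad s\ge0,\quad 0\le\alpha<1 .
\end{equation}
These are stationary solutions in the sense of distributions, and $s\geq\alpha$. We call $\mu$ \emph{saturated} if $h=\kappa s$, which requires $m<1-\frac2d$. The critical points studied in \cite{FP} are the equilibria that are saturated or have $\alpha=0$.

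For $m<1-\frac2d$ we follow \cite{FP} and speak of case ii) if $m>1-\frac2{d-1}$, and of case iii) if $m<1-\frac2{d-1}$. We use the following results from \cite[Lemmas 3.1--3.3 and their proofs, Theorem 4.1]{FP}.

\smallskip
\noindent(F1) For $s>0$, the mass $N$ and the moment $Q=\int x_n\rho_{h,sn}$ of $\rho_{h,sn}$ satisfy
\[
Q=\kappa sN^{2-m}H(\eta),\qquad\eta=h/(\kappa s)\ge1 .
\]
The function $H$ is analytic on $(1,\infty)$ and has a finite limit at infinity. It is strictly increasing in case ii) and strictly decreasing in case iii).

\smallskip
\noindent(F2) Let $\bar s(\eta)=Q/N$, $\bar s=\bar s(1)$ and $\kappa_2=1/H(1)$. The atoms of the saturated equilibria are the roots in $[0,1)$ of
\begin{equation}
\label{eqn:alpha}
\kappa\bigl(\bar s+\alpha(1-\bar s)\bigr)=(1-\alpha)^{m-1}\kappa_2\bar s .
\end{equation}
Let $\alpha_\kappa$ be the largest root, or $0$ if there is none. There is $\kappa_*$ such that for $\kappa>\kappa_*$ we have $\alpha_\kappa>0$, and the global minimizers of $E$ are the rotations of the saturated equilibrium $\mu_*=\alpha_\kappa\delta_n+\rho_*$. Moreover $s_*:=|c_{\mu_*}|>\frac1{2-m}$. In case ii), $\kappa_*=\kappa_2$ and the root is unique for $\kappa>\kappa_2$.

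\smallskip
An equilibrium with $s>0$ satisfies $1-s=\int(1-x\cdot x_0)\rho_{h,c}$, and this integral decreases with $h$. Therefore
\begin{equation}
\label{eqn:Gamma}
(1-s)s^k\le\Gamma:=\int(1-x_n)P\bigl(\kappa(1-x_n)\bigr),
\end{equation}
with equality exactly in the saturated case. The left-hand side increases up to $s=\frac1{2-m}$ and then decreases. For $\kappa>\kappa_*$, equality thus holds at $s_*$ and at one other value $\tilde s<s_*$, and no equilibrium has $\tilde s<s<s_*$.

\subsection{Comparison of concentrations}
Let $\theta$ be the geodesic distance to $n$, let $B_\theta$ be the cap of radius $\theta$ about $n$, and let $I(\theta)=|\partial B_\theta|$. For a finite measure $\mu$ with absolutely continuous part $\rho$, put
\[
\Phi_\mu(\ell)=\mu(\bbs^d)-\int\min(\rho,\ell),\qquad\ell\ge0 .
\]
We write $\mu\prec\mu'$ if $\Phi_\mu\le\Phi_{\mu'}$.

Consider an $L^1$-continuous family of densities $\sigma(t,\theta)>0$, smooth for $\theta>0$, with $\partial_\theta\sigma<0$ on $(0,\pi)$. We call $\varsigma_t=A(t)\delta_n+\sigma(t,\cdot)$, with $A\ge0$, a \emph{barrier of speed $s_0$} if its total mass is a constant at least $1$, and $M(t,\theta)=\varsigma_t(B_\theta)$ satisfies
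\begin{equation}
\label{eqn:barrier}
\partial_tM\ge I(\theta)\bigl(\partial_\theta\sigma^m+\kappa s_0\,\sigma\sin\theta\bigr).
\end{equation}
For instance, $A\delta_n+\rho_{h,s_0n}$ is a time-independent barrier of speed $s_0$ if its mass is finite and at least $1$.

If $\varsigma_t$ has mass $1$ and a probability density $\rho$ satisfies $\rho\prec\varsigma_t$, then every cap of radius $\theta$ has $\rho$-mass at most $M(t,\theta)$. To see this, take $\ell=\sigma(t,\theta)$. Integrating this bound against $\sin\theta\,\d\theta$ gives
\begin{equation}
\label{eqn:centre}
|c_\rho|\le c_{\varsigma_t}\cdot n,\qquad\text{with strict inequality if }A(t)>0 .
\end{equation}

\begin{lemma}
\label{lem:comparison}
Let $\varsigma_t$ be a barrier of speed $s_0$. If $\rho_0\prec\varsigma_0$ and $|c|\le s_0$ on $[0,T]$, then $\rho(t)\prec\varsigma_t$ on $[0,T]$.
\end{lemma}
\begin{proof} See Appendix \ref{app:comparison}. \end{proof}

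\begin{lemma}
\label{lem:bounds}
Every solution is bounded below by a positive constant, uniformly in time. If $m\ge1-\frac2d$, it is also bounded above uniformly in time.
\end{lemma}
\begin{proof}
We use barriers of speed $1$ with $\sigma=\rho_{h,n}$. First take $h$ so large that $\sigma\le\min\rho_0$, and $A=1-\int\sigma$. Then $\rho_0\prec\varsigma$. At the level $\ell=\min\sigma$, the relation $\rho(t)\prec\varsigma$ says that $\rho(t)\ge\ell$.

If $m\ge1-\frac2d$, then $\rho_{\kappa,n}$ is not integrable. Hence $\int(\sigma-\max\rho_0)_+\ge1$ for $h>\kappa$ close to $\kappa$, and $\rho_0\prec\sigma$. The level $\ell=\max\sigma$ then gives $\rho(t)\le\max\sigma$.
\end{proof}

\subsection{Limit points}
\begin{lemma}
\label{lem:limit}
Let $t_j\to\infty$, $\rho(t_j)\rightharpoonup\mu$ and $c=c_\mu$. Then $\mu=\rho_{h,c}+\mu'$ for some $h$ and some measure $\mu'\ge0$, and
\begin{equation}
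\label{eqn:Einfty}
E_\infty=\frac1{m-1}\int\rho_{h,c}^m-\frac\kappa2|c|^2+\frac\kappa2 .
\end{equation}
In particular, $h$ is determined by $|c|$. If $c\ne0$, then $\mu'$ is supported on $\{\pm c/|c|\}$. If $D(t_j)\to0$, then $\rho(t_j)\to\rho_{h,c}$ in measure.
\end{lemma}
\begin{proof}
By \eqref{eqn:diss} we can move each $t_j$ by at most $1$, without changing $\mu$, so that $D(t_j)\to0$. By Lemma \ref{lem:bounds}, $q$ is bounded and $\nabla q(t_j)\to0$ in $L^2$. Along a subsequence, $q(t_j)$ thus converges a.e.\ to a constant $h$. So $\rho(t_j)\to\rho_{h,c}$ a.e., and Fatou's lemma gives $\rho_{h,c}\le\mu$. Since $\rho(t_j)^m$ is bounded in $L^{1/m}$, it converges in $L^1$, which proves \eqref{eqn:Einfty}. The right-hand side of \eqref{eqn:Einfty} is strictly increasing in $h$.

For a smooth vector field $\xi$ we have $\int\rho^m\nabla\cdot\xi+\int\rho\,b\cdot\xi=\int\rho\nabla q\cdot\xi$, which tends to $0$ along $t_j$. The left-hand side vanishes for $\rho_{h,c}$. Hence $\nabla(c\cdot x)\,\mu'=0$.
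\end{proof}

\subsection{Characteristics}
In this subsection $m<1-\frac2d$, so that $d\geq3$ and $\nu:=d(1-m)-2>0$. A \emph{characteristic} is a solution of $\dot z=b(t,z)$. Any two characteristics satisfy
\begin{equation}
\label{eqn:conformal}
\ddt|x-z|^2=-\kappa\,(c\cdot x+c\cdot z)\,|x-z|^2 .
\end{equation}

Given a characteristic $z$, define rotations by $\dot O=\kappa(c\,z^T-z\,c^T)O$ and $O(0)n=z(0)$. Then $O(t)n=z(t)$. Write $\trho(t,x)=\rho(t,O(t)x)$ and $O^Tc=(c',c_n)$, so that $c_n=c\cdot z$. In this moving frame the equation becomes
\begin{equation}
\label{eqn:frame}
\partial_t\trho=\Delta\trho^m-\kappa\nabla\cdot\bigl(\trho\,(c_n\nabla x_n+K_{c'})\bigr),\qquad K_v=(1-x_n)v-(v\cdot x)(x-n).
\end{equation}
For $v\perp n$ we have $|K_v|\le2|v||x-n|^2$ and $\nabla\cdot K_v=-d\,v\cdot x$.

\begin{lemma}
\label{lem:track}
Let $s_0>0$ and $e=c/|c|$. Suppose that $t_1$ is large, that $|c|\ge s_0$ on $[t_1,t_2]$, and that $z(t_1)=e(t_1)$. Then, on $[t_1,t_2]$,
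\[
|z(t)-e(t)|^2\le C\int_{t_1}^t\exp\bigl(-\kappa s_0(t-\tau)/2\bigr)D(\tau)\,\d\tau .
\]
\end{lemma}
\begin{proof}
As long as $z\cdot e\ge0$, we have $\ddt|z-e|^2\le-\kappa s_0|z-e|^2+2|z-e||\dot e|$, and $|\dot e|\le\sqrt D/s_0$. This gives the estimate, which in turn keeps $z\cdot e>0$ if $t_1$ is large.
\end{proof}

The next lemma expresses that the condensate is frozen.

\begin{lemma}
\label{lem:frozen}
Suppose $c\cdot z\ge s_0>0$ on $[t_1,t_2]$. Let $0<r\le\frac14$, let $r(t)=r\exp(-\kappa\int_{t_1}^tc\cdot z)$, and let $\phi\in C_c^2(\{|y|<2\})$. Then $J(t)=\int_{x_n>0}\trho\,\phi(x'/r(t))\,\dS$ satisfies
\[
|J(t_2)-J(t_1)|\le C\|\phi\|_{C^2}(r+r^\nu),\qquad C=C(d,m,\kappa,s_0).
\]
\end{lemma}
\begin{proof}
Along the drift in \eqref{eqn:frame}, $\dot x'=-\kappa c_nx'+O(|x'|^2)$. So the material derivative of $\phi(x'/r(t))$ is $O(r(t))$. Its Laplacian is $O(r(t)^{-2})$, and by H\"older's inequality the integral of $\trho^m$ over its support is $O(r(t)^{d(1-m)})$. Hence $|\dot J|\le C\|\phi\|_{C^2}(r(t)+r(t)^\nu)$, and $r(t)$ decays exponentially.
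\end{proof}

Choosing $0\le\phi\le1$ with $\phi=1$ on the unit ball, we obtain
\begin{equation}
\label{eqn:persist}
\int_{|x-z(t_2)|\le3r(t_2)}\rho(t_2)\ \ge\ \int_{|x-z(t_1)|<r}\rho(t_1)-C(r+r^\nu).
\end{equation}
Consider a sequence of solutions, characteristics and intervals as in Lemma \ref{lem:frozen}, with the same $s_0$. If $\rho(t_i)\rightharpoonup\mu_i$ and $z(t_i)\to z_i$ along this sequence for $i=1,2$, then letting $r\to0$ in \eqref{eqn:persist} gives
\begin{equation}
\label{eqn:atoms}
\mu_2(\{z_2\})\ge\mu_1(\{z_1\}).
\end{equation}

\begin{lemma}
\label{lem:weighted}
Let $z$ be a characteristic.

\noindent a) There is $C_0=C_0(d,m)$ such that $\calN=\int\rho^2|x-z|^{2d}$ satisfies
\[
\dot\calN+d\kappa(c\cdot z)\calN\le C_0-C_0^{-1}\int\rho^{1+m}|x-z|^{2d}.
\]
b) If $\liminf_{t\to\infty}c\cdot z>0$, then the quantities
\[
\max_x\rho\,|x-z|^{2d},\qquad\int|\nabla\rho|\,|x-z|^2,\qquad R(t)\int|\nabla\rho|
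\]
are bounded uniformly in time.
\end{lemma}
\begin{proof} See Appendix \ref{app:weighted}. \end{proof}

\section{Convergence of the centre of mass}
\label{sect:centre}
In this section $m<1-\frac2d$ and $m\ne1-\frac2{d-1}$. We treat first the norm of $c(t)$, and then its direction.

\subsection{Convergence up to rotations}
\begin{proposition}
\label{prop:norm}
The limit $s=\lim_{t\to\infty}|c(t)|$ exists.

\noindent a) If $s=0$, then $\rho(t)$ converges in $L^1$ to the uniform distribution $\rhou$.

\noindent b) If $s>0$, there is a characteristic with $\liminf c\cdot z>0$. For any such characteristic, $c_n\to s$, $c'\to0$, and $\trho(t)$ converges weakly to an equilibrium $\alpha\delta_n+\rho_{h,sn}$. The convergence also holds in $C^1_{\mathrm{loc}}(\bbs^d\setminus\{n\})$.
\end{proposition}
\begin{proof}
{\em Step 1: Existence of the limit.} Suppose that $\mathcal I=(\liminf|c|,\limsup|c|)$ is not empty. By Lemma \ref{lem:limit}, for each $s\in\mathcal I$ the limit points with $|c_\mu|=s$ have the form
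\[
\alpha_+\delta_e+\alpha_-\delta_{-e}+\rho_{h,se},\qquad h=h(s).
\]
With $N$ and $Q$ as in (F1), the atoms are the functions of $s$ given by
\begin{equation}
\label{eqn:NQ}
N=1-\alpha_+-\alpha_-,\qquad Q=s-\alpha_++\alpha_- .
\end{equation}
For any $s_1,s_2\in\mathcal I$, there are arbitrarily late time intervals on which $|c|$ moves from $s_1$ to $s_2$ and stays between these values. Lemma \ref{lem:track} and \eqref{eqn:atoms} give $\alpha_+(s_2)\ge\alpha_+(s_1)$. As $s_1$ and $s_2$ can be exchanged, $\alpha_+$ is constant on $\mathcal I$.

If $h(s)=\kappa s$ on all of $\mathcal I$, then $N+Q$ is a positive multiple of $s^{-k}$. In that case $2\alpha_+=1+s-N-Q$ would be strictly increasing. Hence $h(s)>\kappa s$ at some point. By \eqref{eqn:Einfty} and the implicit function theorem, $h$ is smooth on an interval around that point. Differentiating \eqref{eqn:Einfty} there and using \eqref{eqn:NQ}, we find
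\[
0=-hN'+\kappa sQ'-\kappa s=(h+\kappa s)\,\alpha_-' .
\]
So $N$ and $Q-s$ are constant on this interval.

For this fixed $N$, we have $s=\bigl(N^{-1}\int P(\kappa(\eta-x_n))\bigr)^{1-m}$. This is an analytic, strictly decreasing function of $\eta>1$, which tends to $0$ at infinity. By (F1), $Q-s=s\,(\kappa N^{2-m}H(\eta)-1)$. This function of $\eta$ is analytic, is constant on an interval, and tends to $0$ at infinity. It therefore vanishes identically. Then $H$ is constant, which contradicts (F1).

\smallskip
{\em Step 2: The case $s=0$.} All limit points have the same constant part $\rho_{h,0}$. Suppose that its mass is less than $1$, and set
\[
Z(t)=\min_{z\in\bbs^d}\int\rho(t)^{1+m}|x-z|^{2d}.
\]
We claim that $Z(t_j)\to\infty$ whenever $t_j\to\infty$ and $D(t_j)\to0$. Otherwise a subsequence of $\rho(t_j)$ is uniformly integrable away from some point $z$. It converges in measure to $\rho_{h,0}$, so $\mu'$ is a positive multiple of $\delta_z$. This contradicts $c_\mu=0$.

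For integers $j$, we have $D\le2\int_j^{j+1}D$ on at least half of $[j,j+1]$. The claim thus gives $Z_j:=\int_j^{j+1}Z\,\d t\to\infty$. Choose $j_0$ such that
\[
\omega_j:=C_0^{-1}e^{-d\kappa}Z_j-C_0e^{d\kappa}\ge0\qquad\text{for }j\ge j_0,
\]
and let $\Theta(t)=d\kappa\int_{j_0}^tc\cdot z$. By Lemma \ref{lem:weighted} a), every characteristic satisfies
\[
e^{\Theta(j+1)}\calN(j+1)\le e^{\Theta(j)}\bigl(\calN(j)-\omega_j\bigr).
\]
It follows that $e^{\Theta(j)}\omega_j\le e^{\Theta(j)}\calN(j)\le\calN(j_0)\le C$, with $C$ independent of the characteristic.

Now $e^{-\Theta(j)}$ is the Jacobian of the flow of $b$ from time $j_0$ to time $j$, and this Jacobian has mean $1$. For each $j$ there is therefore a characteristic with $\Theta(j)\ge0$. This gives $\omega_j\le C$, contradicting $Z_j\to\infty$.

Hence $\rho_{h,0}=\rhou$, and $\int\rho(t)^m\to\int\rhou^m$ by \eqref{eqn:Einfty}. Strict concavity of $\rho\mapsto\rho^m$ gives convergence in measure, and Scheff\'e's lemma gives convergence in $L^1$.

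\smallskip
{\em Step 3: The case $s>0$.} Lemma \ref{lem:track} provides a characteristic with $|z-e|\to0$. By \eqref{eqn:conformal}, every characteristic with $\liminf c\cdot z>0$ has the same property. So $c_n\to s$ and $c'\to0$. By Lemmas \ref{lem:bounds} and \ref{lem:weighted} b), $\trho$ is bounded above and below on compact subsets of $\bbs^d\setminus\{n\}$, uniformly in time. Interior parabolic estimates \cite{LSU} make $\trho(t)$ precompact in $C^1_{\mathrm{loc}}$ there. In particular, no limit point has an atom at $-n$. By Lemma \ref{lem:limit}, the limit point is unique and is an equilibrium.
\end{proof}

\subsection{Convergence of the direction}
\begin{proposition}
\label{prop:direction}
In Proposition \ref{prop:norm} b), $|c'(t)|\le Ce^{-\delta t}$ for some $\delta>0$. Consequently $O(t)$ converges exponentially fast.
\end{proposition}
\begin{proof}
Let $v$ be the first coordinate vector, and write $c'=c_1v+c''$ with $c''\perp v$. It suffices to estimate $c_1$, since the other coordinates are handled in the same way and $|\dot O|\le C|c'|$.

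Let $\hat\rho$ be the reflection of $\trho$ in $\{x_1=0\}$, let $w=\trho-\hat\rho$, and let $\bbs_+=\{x_1>0\}$. Then $c_1=\int_{\bbs_+}x_1w$. By \eqref{eqn:frame},
\begin{equation}
\label{eqn:w}
\partial_tw+\nabla\cdot(w\hat b)=\Delta(aw)-\kappa c_1\nabla\cdot\bigl((\trho+\hat\rho)K_v\bigr),
\end{equation}
where $\hat b=\kappa c_n\nabla x_n+\kappa K_{c''}$ and $a=(\trho^m-\hat\rho^m)/(\trho-\hat\rho)>0$.

\smallskip
{\em Step 1: A test function.} Put $\varrho=\rho_{h,sn}$ and $a_\infty=m\varrho^{m-1}=(1-m)(h-\kappa sx_n)$. The derivative of $\varrho$ with respect to $x_n$ is $\varrho'=\kappa s\varrho/a_\infty$. Define
\[
\calL\psi=a_\infty\Delta\psi+\kappa s\nabla x_n\cdot\nabla\psi=\frac{a_\infty}{\varrho}\nabla\cdot(\varrho\nabla\psi).
\]
Fix a small $\theta_0>0$. Let $\psi=x_1$ on $\overline{B_{\theta_0}}$. Outside this cap, let $\psi$ solve $\calL\psi=-\kappa sx_1$ with boundary values $x_1$. The function $\psi$ is odd in $x_1$, and it is smooth up to the boundary on each side of $\partial B_{\theta_0}$.

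We have $-\calL x_1=(da_\infty+\kappa sx_n)x_1$. Since $d(1-m)>1$ and $h\geq\kappa s$, the coefficient lies between $\kappa s$ and $\kappa s/\epsilon_0$, for some $\epsilon_0>0$ independent of $\theta_0$. The maximum principle gives
\begin{equation}
\label{eqn:psi}
\epsilon_0x_1\le\psi\le x_1\qquad\text{on }\bbs_+ .
\end{equation}
By the upper bound, the singular part of $\Delta\psi$, carried by $\partial B_{\theta_0}\cap\bbs_+$, is nonpositive.

\smallskip
{\em Step 2: A differential inequality.} Let $W=\int_{\bbs_+}|w|\psi$. Both $w$ and $\psi$ vanish on $\partial\bbs_+$. Kato's inequality applied to \eqref{eqn:w} gives
\[
\dot W\le\int_{\bbs_+}|w|\,(a\Delta\psi+\hat b\cdot\nabla\psi)+\kappa|c_1|\,G(t),\qquad G(t)=\int|\nabla\cdot(\trho K_v)|\,|\psi|,
\]
where $\Delta\psi$ is taken piecewise. Inside the cap we use only $a>0$, and find
\[
a\Delta\psi+\hat b\cdot\nabla\psi\le-\kappa\,(c_nx_n+c''\cdot x)\,x_1 .
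\]
Outside the cap, $a\to a_\infty$ uniformly. There, $\Delta\psi$, $\nabla x_n\cdot\nabla\psi$ and $K_{c''}\cdot\nabla\psi$ are smooth and odd in $x_1$, so they are $O(x_1)$, the last one being $O(|c''|x_1)$. Hence $a\Delta\psi+\hat b\cdot\nabla\psi=-(\kappa s+o(1))x_1$ outside the cap. Using $|c_1|\le\int_{\bbs_+}|w|x_1$, we arrive at
\begin{equation}
\label{eqn:W}
\dot W\le-\kappa\bigl(s\cos\theta_0-G(t)-o(1)\bigr)\int_{\bbs_+}|w|\,x_1 .
\end{equation}

\smallskip
{\em Step 3: The limit of $G$.} The integrand of $G$ is at most $C(|\nabla\trho||x-n|^3+\trho|x-n|^2)$. By Lemma \ref{lem:weighted} b), the cap $B_r$ contributes $O(r)$, uniformly in time. The $C^1_{\mathrm{loc}}$ convergence therefore gives
\[
G(t)\to G_\infty=\int|\nabla\cdot(\varrho K_v)||\psi| .
\]
Since $K_v=\nabla x_1-(x_nv-x_1n)$, we have
\[
-\nabla\cdot(\varrho K_v)=x_1\bigl(d\varrho-(1-x_n)\varrho'\bigr)=-\nabla\cdot(\varrho\nabla x_1)-x_1\varrho' .
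\]
As $(1-x_n)\varrho'\le k\varrho<d\varrho$, this function has the sign of $x_1$. Therefore
\[
G_\infty=-\int\psi\,\nabla\cdot(\varrho\nabla x_1)-\int\varrho'x_1\psi .
\]
The derivative of $\varrho x_1$ along the rotation field $x_nv-x_1n$ has zero integral, so
\[
\int\varrho'x_1^2=\int x_n\varrho=s-\alpha .
\]
By \eqref{eqn:psi}, $\int\varrho'x_1\psi\ge\epsilon_0(s-\alpha)$.

For the other term take a cutoff $0\le\chi\le1$ at scale $\theta_0$, equal to $0$ near $\overline{B_{\theta_0}}$ and to $1$ outside $B_{2\theta_0}$. Outside the cap, $\nabla\cdot(\varrho\nabla\psi)=-\varrho'x_1$. Hence
\[
-\int\psi\,\nabla\cdot\bigl(\varrho\nabla(\chi x_1)\bigr)=\int\chi\varrho'x_1^2\le s-\alpha .
\]
The contribution of $(1-\chi)x_1$ is at most $C\int_{B_{2\theta_0}}\varrho$, because $|\psi|\le|x-n|$ and $|\nabla\varrho|\le C\varrho/|x-n|$. Altogether,
\[
G_\infty\le(1-\epsilon_0)(s-\alpha)+C\int_{B_{2\theta_0}}\varrho ,
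\]
with $C$ independent of $\theta_0$. This is less than $s\cos\theta_0$ if $\theta_0$ is small. Then \eqref{eqn:psi} and \eqref{eqn:W} give $\dot W\le-\delta W$ for large $t$, and $|c_1|\le W/\epsilon_0$.
\end{proof}

\section{Long-time behaviour}
\label{sect:main}
We can now describe the asymptotics of an arbitrary solution.

\begin{theorem}[Convergence, collapse rate and profile]
\label{thm:main}
Let $d\ge1$, $\kappa>0$ and $0<m<1$, with $m\ne1-\frac2{d-1}$ if $d\ge4$. Every solution converges weakly, as $t\to\infty$, to a single equilibrium $\mu_\infty=\alpha\delta_{x_0}+\rho_\infty$. Moreover:

\noindent a) If $m\ge1-\frac2d$, then $\alpha=0$ and the convergence holds in $C^1(\bbs^d)$.

\noindent b) If $m<1-\frac2d$ and $\alpha=0$, the convergence holds in $L^1(\bbs^d)$.

\noindent c) If $\alpha>0$, there are rotations $O(t)$, which converge exponentially fast and satisfy $O(t)n\to x_0$, and a profile $0\le F\in L^1\cap L^\infty(\bbr^d)$ with $\int F=\alpha$, for which the following holds. Define $R(t)$ by \eqref{eqn:intro}, and $F_t$ by
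\[
F_t\bigl(O(t)x\bigr)=R(t)^{-d}F\bigl(x'/R(t)\bigr)\mathbf 1_{\{x_n>0\}} .
\]
Then
\begin{equation}
\label{eqn:resolution}
\|\rho(t)-\rho_\infty-F_t\|_{L^1}\to0,\qquad\|\rho(t)\|_\infty\asymp R(t)^{-d}.
\end{equation}
In particular, $t^{-1}\log\|\rho(t)\|_\infty\to d\kappa|c_{\mu_\infty}|$.
\end{theorem}

\begin{proof}
{\em Step 1: The range $m\ge1-\frac2d$.} By Lemma \ref{lem:bounds} the equation is uniformly parabolic, and the orbit is precompact in $C^1$. By Lemma \ref{lem:limit}, its limit points are bounded equilibria with $\alpha=0$. Let $h(t)$ be the mean of $q(t)$. Then $q-h\to0$ uniformly, and Poincar\'e's inequality gives $\|\rho-\rho_{h,c}\|_{L^2}\le C\sqrt D$ for large $t$. Consider the analytic function
\[
\calH(h,c)=\int\Bigl(\frac{\rho_{h,c}^m}{m-1}+(h-\kappa\,c\cdot x)\rho_{h,c}\Bigr)-h+\frac\kappa2(|c|^2+1).
\]
Replacing $\rho_{h,c}$ by $\rho$ in this formula gives $E[\rho]$, and $\rho_{h,c}$ minimizes the integrand. Hence $|E[\rho]-\calH|\le CD$. Also
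\[
\nabla\calH=\Bigl(\int\rho_{h,c}-1,\ \kappa\,c-\kappa\int x\rho_{h,c}\Bigr)=O(\sqrt D).
\]
Apply the {\L}ojasiewicz inequality for analytic functions \cite{Loj} near the compact limit set of $(h(t),c(t))$. It yields $(E[\rho]-E_\infty)^{1-\vartheta}\le C\sqrt D$ for some $\vartheta\in(0,\frac12]$ and all large $t$. So $\sqrt D\le-C\ddt(E[\rho]-E_\infty)^\vartheta$ is integrable, and $\rho(t)$ converges by \eqref{eqn:diss}.

\smallskip
{\em Step 2: The profile.} Let $m<1-\frac2d$. Propositions \ref{prop:norm} and \ref{prop:direction} give the weak convergence, and settle the case $s=0$. Assume $s>0$, and take $z$ and $O$ as in those propositions. Put $R_z(t)=\exp(-\kappa\int_0^tc\cdot z)$. Since $0\le|c|-c\cdot z\le|c'|$ for large $t$, the ratio $R_z/R$ has a finite positive limit.

Consider the rescaled density
\[
U(t,y)=R^d\,\trho\bigl(t,(Ry,\sqrt{1-R^2|y|^2})\bigr).
\]
By \eqref{eqn:max} and Lemma \ref{lem:weighted} b), on every ball of $\bbr^d$ it is bounded in $L^\infty\cap BV$ for large $t$. Apply Lemma \ref{lem:frozen} with $r$ a fixed multiple of $R_z(t_1)$. It shows that $\int U(t)\phi\,\d y$ converges for every $\phi\in C_c^2(\bbr^d)$. Hence $U(t)\to F$ in $L^1_{\mathrm{loc}}$, with $0\le F\le\max\rho_0$.

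Since $R\to0$, we have $\int F\le\alpha$. Conversely, fix $r$ and a large $t_1$, and let $t_2\to\infty$ in \eqref{eqn:persist}. The ratio $r(t_2)/R(t_2)$ stays bounded, so
\[
\int F\ge\int_{|x-z(t_1)|<r}\rho(t_1)-C(r+r^\nu).
\]
Letting $t_1\to\infty$ and then $r\to0$ gives $\int F=\alpha$.

\smallskip
{\em Step 3: The decomposition.} For fixed $L$ and $r$, the function $\rho-\rho_\infty-F_t$ tends to $0$ in $L^1$ on $\{|x-z|\le LR\}$ and on $\{|x-z|\ge r\}$. Because $\int F+\int\rho_\infty=1$, the mass of each of its three terms in the remaining annulus is eventually small when $L$ is large and $r$ is small. This proves the first part of \eqref{eqn:resolution}, and also part b), where $F=0$. The upper bound on $\|\rho(t)\|_\infty$ is \eqref{eqn:max}, and the lower bound follows from $F\ne0$.
\end{proof}

\begin{remark}
The exponent $m=1-\frac2{d-1}$ is excluded because $H$ is then constant \cite[Lemma 3.1]{FP}. In the proof, this matters only at the end of Step 1 of Proposition \ref{prop:norm}.
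\end{remark}

\section{Selection of the limit}
\label{sect:selection}
In this section $m<1-\frac2d$ and $m\ne1-\frac2{d-1}$. Distances between measures are taken in the $1$-Wasserstein metric.

\subsection{Stable condensates}
For $0<\alpha<1$, let $\calP_\alpha$ be the set of probability measures that have an atom of mass at least $\alpha$. This set is weakly compact. So $E$ attains its minimum $E_\alpha$ over $\calP_\alpha$ on a nonempty compact set $\calM_\alpha$.

\begin{theorem}[Stable condensates at every interaction strength]
\label{thm:stable}
Let $\kappa>0$ and $\alpha_\kappa<\alpha<1$.

\noindent a) The elements of $\calM_\alpha$ are unsaturated equilibria with atom exactly $\alpha$. In particular, they are not ground states.

\noindent b) For every $\epsilon>0$ there is $\delta>0$ with the following property. If $\operatorname{dist}(\rho_0,\calM_\alpha)<\delta$ and $E[\rho_0]<E_\alpha+\delta$, then $\operatorname{dist}(\rho(t),\calM_\alpha)<\epsilon$ for all $t\geq0$, and the atom of $\mu_\infty$ differs from $\alpha$ by less than $\epsilon$.

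\noindent c) For every $0\le F_0\in C_c^\infty(\bbr^d)$ with $\int F_0=\alpha$, there is a sequence of solutions whose profiles, after mass-preserving dilations, converge weakly to $F_0$.
\end{theorem}
\begin{proof}
a) Let $\mu\in\calM_\alpha$ and $c=c_\mu$. The term $-\frac\kappa2|c_\mu|^2$ is concave. So $\mu$ also minimizes $\frac1{m-1}\int\rho^m-\kappa\int c\cdot x\,\d\mu$ over $\calP_\alpha$, with $c$ held fixed. If $c=0$, the minimizers are $\alpha\delta_x+(1-\alpha)\rhou$, and their centre of mass is not $0$. Hence $c\ne0$.

The density $\rho_{h,c}$ is the pointwise minimizer of $\frac{\rho^m}{m-1}+(h-\kappa\,c\cdot x)\rho$. It follows that $\mu=\alpha'\delta_{c/|c|}+\rho_{h,c}$ with $\alpha'\ge\alpha$, where $\alpha'>\alpha$ is possible only if $h=\kappa|c|$. Saturated equilibria have atom at most $\alpha_\kappa$, which proves the claim.

b) By compactness it suffices to consider data $\rho_0^j\rightharpoonup\mu\in\calM_\alpha$ with $\limsup E[\rho_0^j]\le E_\alpha$. Let $z^j$ be the characteristic that starts at the atom of $\mu$. Initially $c\cdot z^j\ge\alpha-o(1)$. Let $T_j\le\infty$ be the first time at which $c\cdot z^j=\alpha/2$.

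Take any finite times $t_j\le T_j$, and a subsequence along which $\rho^j(t_j)\rightharpoonup\mu_2$ and $z^j(t_j)\to z_2$. By \eqref{eqn:atoms}, $\mu_2(\{z_2\})\ge\alpha$. By lower semicontinuity, $E[\mu_2]\le E_\alpha$. So $\mu_2\in\calM_\alpha$, its atom is at $z_2$, and $c_{\mu_2}\cdot z_2\ge\alpha$. This shows that $T_j=\infty$ for large $j$, and that $\sup_t\operatorname{dist}(\rho^j(t),\calM_\alpha)\to0$.

The atom of $\mu_\infty^j$ is at least $\alpha-o(1)$ by \eqref{eqn:persist}. It is at most $\alpha+o(1)$ because $\operatorname{dist}(\mu^j_\infty,\calM_\alpha)\to0$.

c) Take $\alpha\delta_n+\rho_{h,sn}\in\calM_\alpha$. Let $\rho_0^\epsilon$ be $\rho_{h,sn}+\epsilon^{-d}F_0(x'/\epsilon)\mathbf 1_{\{x_n>0\}}$, normalized to mass $1$. As $\epsilon\to0$ these data converge to the equilibrium, weakly and in energy. By the proof of b), the characteristic from $n$ satisfies $c\cdot z\ge\alpha/2$ at all times, for small $\epsilon$.

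Let $F^\epsilon$ be the profile associated with this characteristic and $O(0)=\mathrm{Id}$, and let $\lambda_\epsilon=\epsilon\lim R_z/R$. Use Lemma \ref{lem:frozen} with $t_1=0$, $t_2\to\infty$ and $r$ a fixed multiple of $\epsilon$. It gives $\int F^\epsilon(y)\phi(y/\lambda_\epsilon)\,\d y\to\int F_0\phi$ for every $\phi\in C_c^2(\bbr^d)$.
\end{proof}

\subsection{Convergence to the ground state}
Let $\kappa>\kappa_*$, and recall $\mu_*$, $s_*$ and $\tilde s$ from Section \ref{sect:prelim}. Let $\calU$ be the set of smooth positive probability densities with
\[
\Phi_{\rho_0}(\ell)<\Phi_{\mu_*}(\ell)\qquad\text{for all }\ell\ge\min\rho_0 .
\]
This set is open for the uniform norm and contains $\rhou$. Its elements satisfy $\rho_0\prec\mu_*$. By (F2) and lower semicontinuity,
\[
E^\sharp:=\min\{E[\mu]:|c_\mu|\le\tilde s\}>E[\mu_*].
\]

\begin{theorem}[Attraction of the ground state and sharp rate]
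\label{thm:ground}
Let $\kappa>\kappa_*$.

\noindent a) The data $\rho_0\in\calU$ with $E[\rho_0]<E^\sharp$ form a nonempty open set, and their solutions converge to rotations of $\mu_*$. In case ii), every solution with $\rho_0\in\calU$ converges to a rotation of $\mu_*$ or to $\rhou$.

\noindent b) Let $d\ge5$ and $m<1-\frac2{d-2}$, so that $\beta=\frac d2-\frac1{1-m}>1$. If $\rho_0\in\calU$ and the solution converges to a rotation of $\mu_*$, then for $t\ge1$,
\[
s_*-|c(t)|\asymp t^{-\frac1{\beta-1}},\qquad E[\rho(t)]-E[\mu_*]\asymp t^{-\frac2{\beta-1}} .
\]
\end{theorem}

\begin{proof}
{\em Step 1: Identification of the limit.} The measure $\mu_*$ is a barrier of speed $s_*$. By \eqref{eqn:centre}, Lemma \ref{lem:comparison} and continuity in time, we have $\rho(t)\prec\mu_*$ and $|c(t)|<s_*$ for all $t$. So $\mu_\infty$ has $s\le s_*$ and $\alpha\le\alpha_\kappa$. If $E[\rho_0]<E^\sharp$, then also $s>\tilde s$. By \eqref{eqn:Gamma}, $s=s_*$ and $\mu_\infty$ is saturated, so it is a rotation of $\mu_*$.

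Such data exist. By Jensen's inequality, $(1-\delta)e^{\delta\Delta}\mu_*+\delta\rhou$ belongs to $\calU$, and its energy tends to $E[\mu_*]$ as $\delta\to0$.

In case ii), suppose $s>0$. By (F1) and $s=\alpha+(1-\alpha)\bar s(\eta)$,
\[
\kappa\bigl(1-\alpha+\alpha/\bar s(\eta)\bigr)=(1-\alpha)^{m-1}/H(\eta).
\]
We have $\bar s(\eta)\le\bar s$, because $(1-x_n)/(\eta-x_n)$ is nonincreasing in $x_n$. If $\eta>1$, then also $H(\eta)>1/\kappa_2$. The left-hand side of \eqref{eqn:alpha} is then smaller than the right-hand side, which forces $\alpha>\alpha_\kappa$. Hence $\eta=1$ and $\alpha=\alpha_\kappa$.

\smallskip
{\em Step 2: The lower bound.} Let $g$ be smooth, concave and nondecreasing on $[0,\infty)$, with $g(0)=0$ and $g'\le\frac12$, and equal to a positive constant on $[1,\infty)$. With $y=1-\cos\theta$ and a small decreasing function $\epsilon(t)$, set
\[
\sigma=P\bigl(\kappa s_*(y-\epsilon g(y/\epsilon))\bigr),\qquad A=1-\int\sigma .
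\]
Then $\rho_*\le\sigma\le2^k\rho_*$, and $\sigma\to\rho_*$ in $L^1$ as $\epsilon\to0$. If $\epsilon(0)$ is small, it follows that $A>0$ and that $\rho_0\prec\varsigma_0$, since $\rho_0\in\calU$.

The right-hand side of \eqref{eqn:barrier}, with $s_0=s_*$, equals $\kappa s_*I\sigma\,g'(y/\epsilon)\sin\theta$. It vanishes for $y\ge\epsilon$, and is at most $C\theta^{d-2k}\le C\epsilon^\beta$ for $y\le\epsilon$. By concavity of $g$ we have $\partial_\epsilon\sigma\ge0$, and $\partial_\epsilon\sigma\ge C^{-1}$ for $y\ge1$. Hence
\[
\partial_tM=-\dot\epsilon\int_{\bbs^d\setminus B_\theta}\partial_\epsilon\sigma
\]
is nonnegative, and is at least $C^{-1}|\dot\epsilon|$ for $y\le\epsilon$. We thus obtain a barrier of speed $s_*$ by taking $\dot\epsilon=-C_1\epsilon^\beta$ with $C_1$ large. Lemma \ref{lem:comparison} and \eqref{eqn:centre} give
\[
s_*-|c(t)|\ge\int y\,(\sigma-\rho_*)\ge C^{-1}\epsilon(t)\asymp t^{-\frac1{\beta-1}} .
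\]

\smallskip
{\em Step 3: The upper bound.} In Appendix \ref{app:EEP} we show that, for large $t$,
\begin{equation}
\label{eqn:EEP}
C^{-1}\bigl(s_*-|c|\bigr)^2\le E[\rho]-E[\mu_*]\le CD^{\frac2{1+\beta}} .
\end{equation}
Together with \eqref{eqn:diss}, the second inequality gives $E[\rho]-E[\mu_*]\le Ct^{-2/(\beta-1)}$. The first inequality and Step 2 then give the remaining bounds.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:comparison}}
\label{app:comparison}
Write $\Phi=\Phi_{\rho(t)}(\ell)$ and $\Psi=\Phi_{\varsigma_t}(\ell)$. If the lemma fails, then for some $\delta>0$ the function $\Phi-\Psi-\delta t$ has a positive maximum at a point $(t,\ell)$ with $0<t\le T$ and $\ell>0$.

In the variable $\ell$, the convex function $\Phi$ is touched from above by a translate of the $C^1$ function $\Psi$. So it is differentiable there, and
\[
|\{\rho>\ell\}|=|\{\rho\ge\ell\}|=|\{\sigma>\ell\}| .
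\]
This common value is neither $0$ nor $|\bbs^d|$, since in those cases $\Phi\le\Psi$. Hence $\{\sigma>\ell\}=B_\theta$ for some $0<\theta<\pi$, and at our point
\[
\partial_t\Psi=\partial_tM(t,\theta),\qquad\partial_\ell^2\Psi=\frac{I(\theta)}{|\partial_\theta\sigma|},\qquad\partial_t\Phi=\int_{\rho>\ell}\partial_t\rho .
\]
By the coarea formula and the maximality,
\[
\int_\ell^{\ell+\epsilon}(\ell+\epsilon-l)\int_{\rho=l}\frac1{|\nabla\rho|}\,\d l\le\Phi(\ell+\epsilon)-\Phi(\ell)-\epsilon\,\partial_\ell\Phi\le\frac{\epsilon^2}2\partial_\ell^2\Psi+o(\epsilon^2).
\]
So there are regular values $l_j\searrow\ell$ of $\rho(t)$ with $\limsup\int_{\rho=l_j}|\nabla\rho|^{-1}\le I(\theta)/|\partial_\theta\sigma|$. The isoperimetric inequality on $\bbs^d$ and the Cauchy--Schwarz inequality then give $\liminf\int_{\rho=l_j}|\nabla\rho|\ge I(\theta)|\partial_\theta\sigma|$.

By the divergence theorem,
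\[
\int_{\rho>l_j}\partial_t\rho=-m\,l_j^{m-1}\int_{\rho=l_j}|\nabla\rho|+d\kappa\,l_j\int_{\rho>l_j}c\cdot x .
\]
Moreover $d\int_{\rho>\ell}c\cdot x\le d\,s_0\int_{B_\theta}x_n=s_0I(\theta)\sin\theta$. Letting $j\to\infty$ and using \eqref{eqn:barrier}, we get $\partial_t\Phi\le\partial_t\Psi$. This contradicts $\partial_t\Phi-\partial_t\Psi\ge\delta$.

\section{Proof of Lemma \ref{lem:weighted}}
\label{app:weighted}
a) By \eqref{eqn:conformal} and $\nabla\cdot b=-d\kappa\,c\cdot x$, the drift and the motion of $z$ contribute exactly $-d\kappa(c\cdot z)\calN$ to $\dot\calN$. With $\omega=|x-z|^{2d}$, the diffusion contributes
\[
-\frac{8m}{(1+m)^2}\int\bigl|\nabla\rho^{\frac{1+m}2}\bigr|^2\omega+\frac{2m}{1+m}\int\rho^{1+m}\Delta\omega .
\]
Put $u=\rho^{(1+m)/2}|x-z|^d$. By Sobolev's inequality, this contribution is at most
\[
-C^{-1}\|u\|_{2d/(d-2)}^2+C\int u^2|x-z|^{-2}.
\]
Let $\Omega=\{\rho|x-z|^d>L\}$. Then $\int_\Omega|x-z|^{-d}\le1/L$, and H\"older's inequality gives
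\[
\int_\Omega u^2|x-z|^{-2}\le L^{-2/d}\|u\|^2_{2d/(d-2)} .
\]
Outside $\Omega$, we have $u^2|x-z|^{-2}\le L^{1+m}|x-z|^\nu$. We conclude by taking $L$ large and using $\|u\|_2\le C\|u\|_{2d/(d-2)}$.

\smallskip
b) Let $c\cdot z\ge s_0>0$ for $t\ge t_0$, and set $\bar\rho=\Lambda|x-z(t)|^{-2d}$. By \eqref{eqn:conformal},
\[
\partial_t\bar\rho+\nabla\cdot(\bar\rho\,b)=d\kappa(c\cdot z)\bar\rho,\qquad\Delta\bar\rho^m\le C\Lambda^{m-1}|x-z|^{2d(1-m)-2}\bar\rho\le C\Lambda^{m-1}\bar\rho .
\]
For large $\Lambda$, $\bar\rho$ is a supersolution that lies above $\rho(t_0)$ and is infinite at $z(t)$. The comparison principle gives $\rho\le\bar\rho$ for $t\ge t_0$.

Next, differentiate \eqref{eqn:model} and use $\nabla b=-\kappa(c\cdot x)\mathrm{Id}$. The vectors $\nabla\rho$ and $\nabla\rho^m$ have the same direction, and the Ricci curvature is positive. Kato's inequality for vector fields therefore yields, in the sense of distributions,
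\[
\partial_t|\nabla\rho|+\nabla\cdot(|\nabla\rho|\,b)\le\Delta|\nabla\rho^m|+\kappa(c\cdot x)|\nabla\rho|+d\kappa\rho .
\]
Integration over the sphere gives $\ddt\bigl(R\int|\nabla\rho|\bigr)\le d\kappa R$, and $R$ decays exponentially.

Finally, let $Y=\int|\nabla\rho||x-z|^2$. Testing with $|x-z|^2$ and using \eqref{eqn:conformal} gives
\[
\dot Y\le-\kappa(c\cdot z)Y+2d\int|\nabla\rho^m|+4d\kappa .
\]
Since $\int|\nabla\rho^m|=\int\rho|\nabla p|\le\sqrt D+\kappa$ and $D$ is integrable, $Y$ is bounded.

\section{Proof of the inequalities \eqref{eqn:EEP}}
\label{app:EEP}
Fix a large $t$, so that $s=|c(t)|<s_*$ is close to $s_*$. Set
\[
y=1-x\cdot c/s,\qquad V=\kappa sy,\qquad f=p-V,\qquad\tau=p/V .
\]
Then $D=\int\rho|\nabla f|^2$ and $\rho=P(V)\tau^{-k}$. A direct calculation, using $\int y\rho=1-s$, gives $E[\rho]=\calB+\calG(s)$, where
\[
\calB=\int VP(V)\,\Xi(\tau),\qquad\Xi(\tau)=\frac{1-\tau^{1-k}}m+\tau^{-k}-1,
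\]
\[
\calG(s)=\frac\kappa2(1-s)^2-\frac{\kappa\Gamma}{k-1}s^{1-k}.
\]
We have $\Xi\asymp(1-\tau)^2\tau^{-k}$ for $\tau\le1$, and $\Xi\asymp\min\{(\tau-1)^2,1\}$ for $\tau\ge1$. Also $\calG(s_*)=E[\mu_*]$ and $\calG'(s_*)=0$, while $\calG''(s_*)>0$ because $s_*>\frac1{2-m}$. This proves the first inequality in \eqref{eqn:EEP}.

For the second one we may assume $D\le1$. Let $\calB_+$ and $\calB_-$ be the parts of $\calB$ over $\{f>0\}$ and $\{f<0\}$.

Let $\gamma$ be locally Lipschitz on $(0,\infty)$ and constant for large $\tau$. The divergence of $V^{1-k}\gamma(\tau)\nabla V$ has zero integral. Since $|\nabla V|^2=\kappa sV(2-y)$ and $\Delta V=d\kappa s(1-y)$, this gives
\begin{multline}
\label{eqn:virial}
\int V^{1-k}\bigl[(1-\tau)\gamma'+(1+\beta)\gamma\bigr]\le C\sqrt D\Bigl(\int V^{1-k}\tau^k\gamma'^2\Bigr)^{1/2}\\
+C\int y\,V^{1-k}\bigl(|(1-\tau)\gamma'|+|\gamma|\bigr).
\end{multline}
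We use the two functions
\[
\gamma_+=\min\{(\tau-1)_+^2,1\},\qquad\gamma_-=(1-\tau)_+^2\,(1-\delta\tau^{1-k}).
\]
For $\gamma_+$, the square bracket in \eqref{eqn:virial} is at least $(\beta-1)\gamma_+$. For $\gamma_-$ it equals
\[
(1-\tau)_+^2\Bigl(\beta-1+\delta\tau^{-k}\bigl((k-1)(1-\tau)-(\beta-1)\tau\bigr)\Bigr).
\]
As $\beta>1$, for small $\delta$ the bracket is in both cases at least $C^{-1}\Xi$ on the corresponding side of $\tau=1$. On that side, $\tau^k\gamma'^2+|(1-\tau)\gamma'|+|\gamma|\le C\,\Xi$.

We can therefore absorb the part of the last integral in \eqref{eqn:virial} over $\{y<y_0\}$, for a small fixed $y_0$. On the cap $\Omega=\{y\ge y_0\}$, the solution is bounded above and below, so $\Xi\le Cf^2$. Let $h_\pm\ge0$ be the means over $\Omega$ of the positive and negative parts $f_\pm$. Poincar\'e's inequality on $\Omega$ gives
\begin{equation}
\label{eqn:Bpm}
\calB_\pm\le C(D+h_\pm^2).
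\end{equation}

To estimate $h_-$ we use Hardy's inequality
\[
\int V^{-k-1}u^2\le C\int V^{-k}|\nabla u|^2+C\int_\Omega u^2,
\]
which holds because $d-2-2k=2(\beta-1)>0$. Take $u=f_--h_-$. The right-hand side is at most $CD$, since $\rho\ge P(V)$ where $f<0$. As $f_-\le V$, we have $|u|\ge h_-/2$ on $\{V\le h_-/2\}$. Thus $h_-^{1+\beta}\le CD$, and $\calB_-\le CD^{2/(1+\beta)}$ by \eqref{eqn:Bpm}.

Finally, we use $s<s_*$. We have
\[
\int V\bigl(\rho-P(V)\bigr)=-s\,\calG'(s)\ge C^{-1}(s_*-s).
\]
On $\{f<0\}$, the bound $\tau^{-k}-1\le C(\sqrt\Xi+\Xi)$ shows that the integral is at most $C(\sqrt{\calB_-}+\calB_-)$. On $\{f>0\}$ the integrand is negative, and it is at most $-C^{-1}f_+$ in $\Omega$. Hence
\[
(s_*-s)+h_+\le CD^{\frac1{1+\beta}} .
\]
By \eqref{eqn:Bpm}, $\calB+\calG(s)-\calG(s_*)\le CD^{2/(1+\beta)}$, which is the second inequality in \eqref{eqn:EEP}.

\begin{thebibliography}{99}
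\bibitem{BBDGV} A. Blanchet, M. Bonforte, J. Dolbeault, G. Grillo and J. L. V\'azquez, Asymptotics of the fast diffusion equation via entropy estimates, \emph{Arch. Ration. Mech. Anal.} 191 (2009).
\bibitem{BF83} H. Brezis and A. Friedman, Nonlinear parabolic equations involving measures as initial conditions, \emph{J. Math. Pures Appl.} 62 (1983).
\bibitem{CDFL22} J. A. Carrillo, M. G. Delgadino, R. L. Frank and M. Lewin, Fast diffusion leads to partial mass concentration in Keller--Segel type stationary solutions, \emph{Math. Models Methods Appl. Sci.} 32 (2022).
\bibitem{CFG} J. A. Carrillo, A. Fern\'andez-Jim\'enez and D. G\'omez-Castro, Partial mass concentration for fast-diffusions with non-local aggregation terms, arXiv:2304.04582.
\bibitem{CGV22} J. A. Carrillo, D. G\'omez-Castro and J. L. V\'azquez, Infinite-time concentration in aggregation--diffusion equations with a given potential, \emph{J. Math. Pures Appl.} 157 (2022).
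\bibitem{DFL15} P. Degond, A. Frouvelle and J.-G. Liu, Phase transitions, hysteresis, and hyperbolicity for self-organized alignment dynamics, \emph{Arch. Ration. Mech. Anal.} 216 (2015).
\bibitem{DM08} P. Degond and S. Motsch, Continuum limit of self-driven particles with orientation interaction, \emph{Math. Models Methods Appl. Sci.} 18 (2008).
\bibitem{DT84} F. Demengel and R. Temam, Convex functions of a measure and applications, \emph{Indiana Univ. Math. J.} 33 (1984).
\bibitem{FP} R. C. Fetecau and H. Park, Ground states and phase transitions for an aggregation model with fast diffusion on sphere, arXiv:2512.18358.
\bibitem{FP26} R. C. Fetecau and H. Park, Stability of equilibria of an aggregation-diffusion energy on sphere, arXiv:2608.26415.
\bibitem{FPV} R. C. Fetecau, H. Park and V. Vaidya, Global energy minimizers for a diffusion-aggregation model on sphere, arXiv:2509.23227.
\bibitem{FL12} A. Frouvelle and J.-G. Liu, Dynamics in a kinetic model of oriented particles with phase transition, \emph{SIAM J. Math. Anal.} 44 (2012).
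\bibitem{FL18} A. Frouvelle and J.-G. Liu, Long-time dynamics for a simple aggregation equation on the sphere, arXiv:1810.06904.
\bibitem{HP85} M. A. Herrero and M. Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, \emph{Trans. Amer. Math. Soc.} 291 (1985).
\bibitem{Hopf} K. Hopf, Singularities in $L^1$-supercritical Fokker--Planck equations: a qualitative analysis, arXiv:2107.08531.
\bibitem{KY12} I. Kim and Y. Yao, The Patlak--Keller--Segel model and its variations: properties of solutions via maximum principle, \emph{SIAM J. Math. Anal.} 44 (2012).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{LMS} M. Lipton, R. Mirollo and S. H. Strogatz, The Kuramoto model on a sphere: explaining its low-dimensional dynamics with group theory and hyperbolic geometry, arXiv:1907.07150.
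\bibitem{Loj} S. {\L}ojasiewicz, Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels, in \emph{Les \'Equations aux D\'eriv\'ees Partielles}, CNRS, Paris, 1963.
\bibitem{Simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983).
\bibitem{Vaz05} J. L. V\'azquez, Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations, \emph{Adv. Nonlinear Stud.} 5 (2005).
\end{thebibliography}

\end{document}
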